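\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[letterpaper,margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bP}{\mathbf{P}}

\begin{document}

\title{Minimal manipulability on three alternatives:\\ the optimality of Minimax voting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gibbard--Satterthwaite Theorem says that every reasonable method of voting on three alternatives can be manipulated. It does not say which method can be manipulated least often. Here we answer this question for large electorates and two broad classes of methods. We measure manipulability by the probability, under impartial culture, that a random voter gains from a random misreport. We prove that \textit{Minimax} is asymptotically the least manipulable of all anonymous Condorcet-consistent methods, and also of all neutral margin-based methods with rare ties. Its manipulation probability with $n$ voters is asymptotic to $\arctan(1/\sqrt2)/(2\pi\sqrt{3\pi n})$, and a method in either class that matches this value must agree with Minimax on almost all profiles. Every scoring rule and every scoring runoff does worse. As a consequence, we obtain an extension of May's Theorem in which minimal manipulability forces the choice of a Minimax winner in every election.
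\end{abstract}

\section{Introduction}

Majority voting on two alternatives has two credentials. May's Theorem \citep{May} singles it out by axioms of symmetry and responsiveness, and no voter can gain by lying to it. \citet{HP} carried the first credential over to three alternatives. They added to May's axioms some axioms about spoilers and about the arrival of new voters, and they showed that the enlarged list forces a choice among the winners of the Minimax method \citep{Simpson,Kramer}. \citet{BDP} reached the same method from the no show paradox. Since other axioms lead to other methods, Holliday and Pacuit left open the question of which list to prefer. The second credential cannot be carried over at all \citep{Gibbard,Satterthwaite}. But one can ask, with \citet{Kelly88,Kelly93}, which method is manipulable least often. In this paper we show that within two broad classes, the answer is again Minimax.

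Our measure is the \textit{manipulation power} of \citet{FKKN}, which is proportional to the total number of profitable misreports. The first class consists of all anonymous methods that elect the Condorcet winner when there is one. Such a method may resolve majority cycles in any way at all, using any information in the ballots. The second class consists of all neutral methods that depend only on majority margins and rarely tie. These need not respect Condorcet winners, and the Borda count is among them. We assume no monotonicity, homogeneity, or regularity in either class. In both, Minimax has the asymptotically smallest manipulation power, and it is essentially the only method that does.

Earlier work on Kelly's question is of three kinds. First, there are comparisons within a given list or family of methods \citep{Nitzan,AK,FL}. In particular, \citet{Saari} found Borda to be the best scoring rule for three alternatives against small groups of manipulators, and the experiments of \citet{HKP} favored Minimax and Split Cycle among eight methods. Second, there are exact minima over all anonymous surjective methods, but the minimizers treat the alternatives very unequally \citep{MPS}. Third, there are quantitative versions of the Gibbard--Satterthwaite Theorem \citep{FKKN,IKM,MR}, which give lower bounds but identify neither a sharp constant nor an optimal method. We know of no earlier proof that Minimax is optimal in either of our classes.\footnote{Manipulation by coalitions of unrestricted size is a different problem. For recent work on it, see \citet{KK}.}

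Our proof turns the counting problem into a problem of dividing Gaussian space into three regions with the cheapest possible boundary. For the first class we solve this by an explicit \textit{paired calibration}, a technique of \citet{LM}. For the second we use symmetry to locate a manipulation on each member of a family of short paths. Both arguments follow changes of ballots under which a winner ought to remain a winner, as do \citet{FKKN}.

Section \ref{Prelim} contains the definitions. We state the main result in Section \ref{Main} and prove it in Section \ref{Proof}, with the passage to the Gaussian limit deferred to the Appendix. Section \ref{Indep} examines the hypotheses. Section \ref{Beyond} treats methods outside our two classes and says what remains open, and Section \ref{Concl} concludes.

\section{Preliminaries}\label{Prelim}

Let $X=\{a,b,c\}$, and let $L$ be the set of six linear orders of $X$. We write $abc$ for the order with $a$ first and $c$ last, and $i\succ_\sigma j$ when $\sigma$ ranks $i$ above $j$. A \textit{profile} with $n\geq1$ voters is an element $\bP$ of $L^n$. All probabilities over profiles refer to the uniform distribution on $L^n$, known as \textit{impartial culture}. The \textit{margin} of $i$ over $j$ is the number of voters ranking $i$ above $j$ minus the number ranking $j$ above $i$. We write $x,y,z$ for the margins of $a$ over $b$, $b$ over $c$, and $c$ over $a$. A \textit{Condorcet winner} has a positive margin over both other alternatives.

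A \textit{voting method} $F$ assigns to each profile $\bP$ a nonempty set $F(\bP)\subseteq X$ of winners.

\begin{definition} A voting method $F$ is
\begin{enumerate}
\item \textit{anonymous} if $F(\bP)$ depends only on how many voters submit each ranking;
\item \textit{neutral} if relabeling the alternatives in $\bP$ relabels $F(\bP)$ in the same way;
\item \textit{Condorcet consistent} if $F(\bP)=\{i\}$ whenever $i$ is a Condorcet winner;
\item \textit{margin-based} if $F(\bP)$ depends only on $(x,y,z)$;
\item \textit{asymptotically resolvable} if $\Pr[\,|F(\bP)|>1\,]\to0$ as $n\to\infty$.
\end{enumerate}
\end{definition}

\noindent Margin-based methods are anonymous. We say that $F$ \textit{elects} the alphabetically first member of $F(\bP)$, and we denote this alternative by $f(\bP)$. Any other anonymous tiebreaker can be built into $F$.

\begin{definition}[\citealt{FKKN}] Choose $\bP\in L^n$, a voter, and a ranking $\tau\in L$ independently and uniformly. Let $\sigma$ be the voter's ranking in $\bP$, and let $\bP'$ result from replacing it by $\tau$. The \textit{manipulation power} of $F$ is
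\[M_n(F)=\Pr[\,f(\bP')\succ_\sigma f(\bP)\,].\]
\end{definition}

\section{Main result}\label{Main}

The \textit{Minimax score} of an alternative is the largest margin that another alternative has over it, and the Minimax winners are the alternatives with least score. Thus Minimax elects the Condorcet winner if there is one, and in a majority cycle it elects the loser of the narrowest contest. The refinement \textit{Minimax MB} of \citet[Appendix A]{HP} breaks Minimax ties by Borda score. Put
\[\theta=\arctan\frac1{\sqrt2},\qquad \mu=\frac{\theta}{2\pi\sqrt{3\pi}}=0.0319\ldots\]

\begin{fact}\label{Count} If $F$ is Minimax or Minimax MB, then $\sqrt n\,M_n(F)\to\mu$.
\end{fact}

\begin{proof} The winner is determined by the signs of the nine forms $x$, $y$, $z$, $x\pm y$, $y\pm z$, $z\pm x$. Evaluate them on the $n-1$ voters other than the manipulator, and call a form \textit{small} if its absolute value is at most $2$. The manipulator can affect the signs of small forms only. By the local limit theorem, the probability that two forms are small is $O(1/n)$, so we may assume that exactly one is.

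If it is a margin, then either the winner is fixed or the election reduces to a majority vote between two alternatives with a fixed tiebreaker. No manipulation is possible. Otherwise the manipulator can matter only if there is a cycle whose two narrowest contests are nearly tied. This can happen in six symmetric ways, so suppose that $x-z$ is small and $0<x<y$.

Let $D=(x-z)/2$. There is a threshold $h\in\{0,1\}$ such that $a$ is elected if $D\geq h$ in the full profile, and $b$ is elected otherwise. A ballot adds $1$, $0$, or $-1$ to $D$ according as it ranks $a$ first, second, or last. So there are just two kinds of manipulation. A $cab$ voter gains by ranking $a$ first when the others have $D=h-1$, and a $bac$ voter gains by ranking $a$ last when the others have $D=h$. These account for $4$ of the $36$ pairs $(\sigma,\tau)$.

Write $N_1,N_2,N_3$ for the numbers of $abc$, $bca$, $cab$ ballots, each minus the number of reversed ballots. These are uncorrelated, with variance $(n-1)/3$, and $D=N_1-N_2$. On the plane $N_1=N_2$, the condition $0<x<y$ reads $0<N_3<N_1$ and defines a sector of angle $\theta$. By the local limit theorem, for each fixed integer $j$,
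\[\Pr[D=j,\ 0<x<y]\sim\frac{\theta}{2\pi}\Big(\frac{4\pi n}3\Big)^{-1/2}.\]
Multiplying by $6\cdot4/36$ gives $\mu/\sqrt n$.
\end{proof}

Our main result is that no method in either class does better.

\begin{theorem}\label{MainThm} Let $F$ be a voting method on three alternatives such that either
\begin{enumerate}
\item\label{C1} $F$ is anonymous and Condorcet consistent, or
\item\label{C2} $F$ is neutral, margin-based, and asymptotically resolvable.
\end{enumerate}
Then $\liminf_{n\to\infty}\sqrt n\,M_n(F)\geq\mu$. Moreover, if $\sqrt n\,M_n(F)\to\mu$ along some sequence of values of $n$, then along that sequence the probability that $F$ elects a Minimax winner tends to $1$.
\end{theorem}

\noindent So a method in either class that disagrees with Minimax on a nonvanishing share of profiles is more manipulable by a constant factor. This applies, for example, to the methods of Black, Baldwin, and Borda.

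\begin{remark} One might prefer to weight each manipulation by its gain. Give each voter utilities $1,\frac12,0$. Every manipulation then gains at least $\frac12$, and the manipulations counted in Fact \ref{Count} gain exactly $\frac12$. Hence Minimax is also optimal for the weighted measure.
\end{remark}

Two standard axioms turn ``almost always'' into ``always.'' A method is \textit{homogeneous} if replacing every voter by the same number of copies leaves the winners unchanged. It is \textit{positively responsive} if whenever one voter moves a winner up, leaving the rest of the ranking alone, that winner becomes the unique winner. The latter is May's axiom, extended to three alternatives.

\begin{corollary}\label{MayCor} Let $F$ be neutral, positively responsive, margin-based, and homogeneous. If $\liminf\sqrt n\,M_n(F)\leq\mu$, then every member of $F(\bP)$ is a Minimax winner, for every profile $\bP$.
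\end{corollary}

\begin{proof} Every triple of even integers is the margin vector of a profile containing as many copies of each ranking as we wish. So we may regard $F$ as a function of $(x,y,z)\in\mathbb Q^3$ that is invariant under positive rational scaling. By positive responsiveness, if $a\in F(x,y,z)$, then $a$ becomes the unique winner when $x$ is increased or $z$ is decreased. The same holds for $b$ and $c$ by symmetry. In particular, given $y$ and $z$, there is at most one $x$ at which $a$ is a tied winner. By the local limit theorem, $F$ is therefore asymptotically resolvable, and Theorem \ref{MainThm} applies.

Suppose that $b\in F(x,y,z)$ is not a Minimax winner, and first let $z\neq0$. For all rational $x'<x$ and $y'>y$ close to $x$ and $y$, we have $F(x',y',z)=\{b\}$, and $b$ is still not a Minimax winner. By scaling, this holds at all rational points of a nonempty open cone. The probability of this cone has a positive limit, contrary to Theorem \ref{MainThm}. By neutrality, it follows that $F$ chooses only Minimax winners when no margin is zero.

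Now let $z=0$. Then $b$ must lose to $a$ or to $c$, and by symmetry we may assume $x>0$. Raising $b$ gives $b\in F(x,y',0)$ for some $y'>0$. For small rational $\delta>0$, the previous paragraph gives $F(x,y',\delta)=\{a\}$. Raising $a$ then gives $F(x,y',0)=\{a\}$, a contradiction.
\end{proof}

\noindent Minimax MB is positively responsive \citep[Appendix A]{HP}, so by Fact \ref{Count} it satisfies all the hypotheses of the corollary.

\section{Proof of the main result}\label{Proof}

Let $H=\{\xi\in\mathbb R^L:\sum_\sigma\xi_\sigma=0\}$, a Euclidean space of dimension five. We write $\gamma$ for the standard Gaussian measure on $H$ and for its density. If $k_\sigma$ voters in $\bP$ submit $\sigma$, put $\xi(\bP)_\sigma=\sqrt{6/n}\,(k_\sigma-n/6)$. The distribution of $\xi(\bP)$ converges to $\gamma$.

A \textit{partition} of a Euclidean space is a measurable map $u$ from the space to $X$ whose three level sets have locally finite perimeter. We identify maps that agree almost everywhere, and we call $u(\xi)$ the \textit{label} of $\xi$. Let $\Hm$ be the Hausdorff measure of codimension one, and let $\sum_{ij}$ denote summation over $ij\in\{ab,bc,ca\}$. We use four standard facts from \citet{AFP}.
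\begin{enumerate}
\item[(P1)] (Theorems 3.59 and 4.17) A partition has three disjoint rectifiable \textit{interfaces} $\Sigma_{ij}=\Sigma_{ji}$, with unit normals $\nu_{ij}=-\nu_{ji}$ pointing from label $i$ to label $j$. For any $h:X\to\mathbb R$, the distributional gradient of $h\circ u$ is $\sum_{ij}(h(j)-h(i))\,\nu_{ij}\,\Hm|_{\Sigma_{ij}}$.
\item[(P2)] (Theorem 3.23) A sequence of partitions whose perimeters are uniformly bounded on each ball has a subsequence converging locally in measure to a partition.
\item[(P3)] (Theorems 3.77 and 3.87) At almost every point of a hyperplane, $u$ has a \textit{trace} from each side. Up to a null set, the hyperplane meets $\Sigma_{ij}$ where these traces are $i$ and $j$, and there $\nu_{ij}$ is normal to the hyperplane. The divergence theorem holds on polyhedra with these traces as boundary values.
\item[(P4)] (Theorem 3.108 and the area formula) Let $(t,r,\lambda)\mapsto p(t,r)+\lambda d$ be a linear map of $\mathbb R^3$ with determinant $\pm1$. For almost every $(t,r)$, the restriction of a partition of $\mathbb R^3$ to the line $p(t,r)+\mathbb Rd$ is a step function. Where the line crosses a fixed transversal plane, its one-sided limits are the traces. For Borel $h\geq0$, the integral over $(t,r)$ of the sum of $h$ over the points where the label changes from $i$ to $j$ is $\int_{\Sigma_{ij}}h\,(\nu_{ij}\cdot d)_+\,d\Hm$.
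\end{enumerate}

Let $L_{ij}$ be the set of three rankings with $i$ above $j$, and let $\osc$ denote maximum minus minimum. For $\nu\in H$ and a partition $u$ of $H$, define
\begin{gather}
\psi_{ij}(\nu)=2\osc_{\sigma\in L_{ij}}\nu_\sigma+2\osc_{\tau\in L_{ji}}\nu_\tau+2\sum_{\sigma\in L_{ij},\,\tau\in L_{ji}}(\nu_\sigma-\nu_\tau)_+,\label{psi}\\
E(u)=\sum_{ij}\int_{\Sigma_{ij}}\psi_{ij}(\nu_{ij})\,\gamma\,d\Hm.\notag
\end{gather}
Informally, $\psi_{ij}$ counts the manipulations across a unit of boundary between $i$ and $j$. The next lemma makes this precise and is proved in the Appendix.

\begin{lemma}\label{Limit} Let $F$ be anonymous, and suppose $\sqrt n\,M_n(F)\to\ell<\infty$ along some sequence. Then there are a subsequence and a partition $u$ of $H$ such that:
\begin{enumerate}
\item\label{L1} $\ell\geq\frac{\sqrt6}{36}E(u)$;
\item\label{L2} along the subsequence, $\Pr[\xi(\bP)\in K,\ f(\bP)=i]\to\gamma(K\cap\{u=i\})$ for each $i\in X$ and each open polyhedral cone $K$;
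\item\label{L3} if $F$ is neutral, margin-based, and asymptotically resolvable, then $u$ depends only on the margins of $\xi$ and commutes with relabelings of the alternatives.
\end{enumerate}
\end{lemma}

The margins of $\xi$ are conveniently described by the three orthonormal coordinates
\[s_1=\frac{\xi_{abc}-\xi_{cba}}{\sqrt2},\qquad s_2=\frac{\xi_{bca}-\xi_{acb}}{\sqrt2},\qquad s_3=\frac{\xi_{cab}-\xi_{bac}}{\sqrt2}.\]
Up to a common positive factor,
\[x=s_1-s_2+s_3,\qquad y=s_1+s_2-s_3,\qquad z=-s_1+s_2+s_3.\]
We identify the space $\mathbb R^3$ of vectors $s$ with the subspace of $H$ on which reversing rankings changes the sign of $\xi$. The relabeling $\rho:a\mapsto b\mapsto c\mapsto a$ acts on it by $\rho(s_1,s_2,s_3)=(s_3,s_1,s_2)$.

Let $v$ be the orthogonal projection of $\nu$ onto $\mathbb R^3$. Put
\[A=(v_1,-v_2,v_3),\qquad A=(v_2,-v_3,v_1),\qquad A=(v_3,-v_1,v_2)\]
for $ij=ab,\,bc,\,ca$, respectively, and define
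\begin{equation}\label{Psi}
\Psi_{ij}(\nu)=\osc(A_1,A_2,A_3)+\sum_k(A_k)_++\sum_{k<l}(A_k+A_l)_+.
\end{equation}
The coordinates of $v$ on $L_{ij}$ are the numbers $A_k/\sqrt2$, and those on $L_{ji}$ are their negatives. Hence $\psi_{ij}(v)=2\sqrt2\,\Psi_{ij}(\nu)$. Now $\psi_{ij}$ is convex, and it is invariant under the reflection that replaces $\nu_\sigma$ by minus the coordinate of the reverse of $\sigma$. Since $v$ is the average of $\nu$ and its reflection, $\psi_{ij}(\nu)\geq\psi_{ij}(v)$. Thus
\begin{equation}\label{EC}
E(u)\geq2\sqrt2\,C(u),\qquad\text{where}\quad C(u)=\sum_{ij}\int_{\Sigma_{ij}}\Psi_{ij}(\nu_{ij})\,\gamma\,d\Hm.
\end{equation}
We call $C(u)$ the \textit{cost} of $u$. It is invariant under relabeling.

Let $u^*$ be the partition given by Minimax, and let $\Gamma$ be the cone $\{x,y,z>0\}$. On $\Gamma$, the label $u^*$ is $a$, $b$, or $c$ according as $s_1$, $s_2$, or $s_3$ is largest. Call the resulting open subcones $\Gamma_a,\Gamma_b,\Gamma_c$. The cone $-\Gamma$ is obtained from $\Gamma$ by exchanging two alternatives. Elsewhere $u^*$ is almost everywhere the Condorcet winner.

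The label $u^*$ does not jump across the faces of $\pm\Gamma$. Between two regions with Condorcet winners, the $A_k$ are equal and negative, so $\Psi=0$. The remaining interfaces are six symmetric \textit{walls}, such as $\{s_1=s_2>s_3>0\}$. On this wall $\nu_{ab}=(-1,1,0)/\sqrt2$ and $\Psi_{ab}=1/\sqrt2$. The wall has Gaussian area $(\theta/2\pi)/\sqrt{2\pi}$, so
\begin{equation}\label{Cstar}
C(u^*)=\frac{3\theta}{2\pi\sqrt\pi},\qquad\frac{\sqrt6}{36}\cdot2\sqrt2\,C(u^*)=\mu.
\end{equation}
It remains to show that $u^*$ is the unique cheapest partition in each class.

\begin{proposition}\label{CondProp} Let $u$ be a partition of $H$ that equals the Condorcet winner almost everywhere outside $\Gamma\cup-\Gamma$. Then $C(u)\geq C(u^*)$, with equality only if $u=u^*$.
\end{proposition}

\begin{proof} Let $C_\Gamma$ denote the cost of the interfaces in the closure $\overline\Gamma$. All of the cost of $u^*$ lies in $\Gamma\cup-\Gamma$, and the closures of these cones meet in an $\Hm$-null set. By symmetry, it suffices to show that $C_\Gamma(u)\geq C_\Gamma(u^*)$, with equality only if $u=u^*$ on $\Gamma$.

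\medskip\noindent\textit{Step 1: a pointwise bound.} For coefficients $T_i,U_i\in[0,1]$, consider the vectors
\begin{align*}
R_a&=-T_a(1,1,0)-U_a(0,1,0),\\
R_b&=-T_b(0,1,1)-U_b(0,0,1),\\
R_c&=-T_c(1,0,1)-U_c(1,0,0).
\end{align*}
Moving in the direction $R_i$ does not lower either margin of $i$. We claim that
\begin{equation}\label{Point}
(R_i-R_j)\cdot\nu\leq\Psi_{ij}(\nu)\qquad(ij=ab,\,bc,\,ca).
\end{equation}
By symmetry under $\rho$, take $ij=ab$. The left side is
\[T_a(A_2-A_1)+T_b(A_3-A_2)+U_aA_2+U_bA_3.\]
The sum of the first two terms is at most the largest of $0$, $A_2-A_1$, $A_3-A_2$, and $A_3-A_1$, hence at most $\osc A$. The other two terms add up to at most $(A_2)_++(A_3)_+$. This proves \eqref{Point}.

\medskip\noindent\textit{Step 2: the vector fields.} The cone $\Gamma_a$ is given by $\max(s_2,s_3)<s_1<s_2+s_3$. On it, put
\[\varphi=\frac{(s_2-s_3)_+}{s_1+s_2},\qquad\beta=\frac12+\frac{s_1-s_3}{2s_2},\qquad\kappa=\Big(1-\frac{s_1}{2s_2}\Big)\one[s_2>s_3].\]
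All three functions lie in $[0,1]$. Define on $\Gamma_a$
\[R_a=-(1-\varphi)(1,1,0),\qquad R_b=-(0,1,1+\beta),\qquad R_c=-(1+\kappa,0,1),\]
and extend to $\Gamma_b$ and $\Gamma_c$ by $R_{\rho i}(\rho s)=\rho R_i(s)$. These fields have the form required in Step 1. They are smooth on each of the six \textit{chambers} into which $\Gamma$ is cut by the planes $s_k=s_l$.

We check that the normal component of each field is continuous between chambers. Across $s_2=s_3$ in $\Gamma_a$, only $R_c$ jumps, and its jump is parallel to $(1,0,0)$, which is tangent to that plane. On the wall $s_1=s_2>s_3$, the limits of $(R_a,R_b,R_c)$ are
\begin{align*}
&\big(-(1-\varphi)(1,1,0),\ -(0,1,1+\beta),\ -(\tfrac32,0,1)\big)&&\text{from }\Gamma_a,\\
&\big(-(1,1,0),\ -(0,1,1),\ -(\tfrac32,0,1)\big)&&\text{from }\Gamma_b.
\end{align*}
The differences are tangent to the wall. The other cases follow by applying $\rho$. The same limits give $(R_a-R_b)\cdot(-1,1,0)/\sqrt2=1/\sqrt2$. So \eqref{Point} is an equality on the three walls of $u^*$ in $\Gamma$.

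\medskip\noindent\textit{Step 3: divergences.} Inside each chamber, $\dv(\gamma R_i)=\gamma\delta_i$, where $\delta_i=\dv R_i-s\cdot R_i$. We claim that $\delta_i$ is strictly smallest for $i=u^*$. By symmetry we work in $\Gamma_a$, where
\[\delta_b=\frac1{2s_2}+s_2+s_3+\beta s_3.\]
Since $(s_1-s_3)/s_2<1$, we have $\beta\geq(s_1-s_3)/s_2$.

Case 1: $s_2<s_3$. Then $\delta_a=s_1+s_2<s_1+s_3=\delta_c$. Also $\beta s_3\geq s_1-s_3$, so $\delta_b>s_1+s_2=\delta_a$.

Case 2: $s_2>s_3$. Then
\[\delta_a=\frac{s_1-s_2+2s_3}{(s_1+s_2)^2}+s_1+s_3,\qquad\delta_c=\frac1{2s_2}+s_1+s_3+\kappa s_1.\]
The fraction in $\delta_a$ is less than $1/(s_1+s_2)$, which is less than $1/(2s_2)$. Hence $\delta_a<\delta_c$, and
\[\delta_b-\delta_a>s_2-s_1+\frac{s_3(s_1-s_3)}{s_2}=\frac{(s_2-s_3)(s_2+s_3-s_1)}{s_2}>0.\]

\medskip\noindent\textit{Step 4: integration.} The denominators in Step 2 vanish on $\overline\Gamma$ only along its three edges, which have codimension two in $H$. Choose smooth compactly supported functions $\chi_N:H\to[0,1]$ that vanish near these edges, tend to $1$ off the subspaces they span, and satisfy $\int|\nabla\chi_N|\gamma\to0$. This is possible because a cutoff at distance $\epsilon$ from a subspace of codimension two has gradient $O(1/\epsilon)$ on a set of measure $O(\epsilon^2)$. Put
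\[I_N(u)=\sum_{ij}\int_{\Sigma_{ij}\cap\overline\Gamma}\chi_N\,(R_i-R_j)\cdot\nu_{ij}\,\gamma\,d\Hm.\]
On the boundary of a chamber, only the normal components of the fields matter, by (P3). So the integrand is well defined and obeys \eqref{Point}. It follows that $I_N(u)\leq C_\Gamma(u)$, and by Step 2, $I_N(u^*)\to C_\Gamma(u^*)$.

Apply the divergence theorem to $\chi_N\gamma R_i$ on the part of each chamber labeled $i$, and add. By the continuity of the normal components, a face between two chambers contributes exactly the part of $I_N(u)$ lying on that face. On $\partial\Gamma$, let $\mathbf n$ be the outer normal and $w$ the Condorcet winner just outside. Where the inside trace is $i$, the boundary term is $R_i\cdot\mathbf n=(R_i-R_w)\cdot\mathbf n+R_w\cdot\mathbf n$. Therefore
\[\int_\Gamma(\chi_N\delta_u+\nabla\chi_N\cdot R_u)\,\gamma=I_N(u)+\int_{\partial\Gamma}\chi_N\,R_w\cdot\mathbf n\,\gamma\,d\Hm.\]
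The last integral is the same for $u$ and $u^*$. Subtract the two identities and let $N\to\infty$. The fields are bounded and $\delta_u\geq\delta_{u^*}$, so Fatou's lemma gives
\[C_\Gamma(u)\geq C_\Gamma(u^*)+\int_\Gamma(\delta_u-\delta_{u^*})\,\gamma.\]
By Step 3, the integrand is positive almost everywhere on $\Gamma\cap\{u\neq u^*\}$.
\end{proof}

\begin{proposition}\label{MarginProp} Let $u$ be a partition that depends only on $s$ and satisfies $u(\rho s)=\rho u(s)$. Then $C(u)\geq C(u^*)$, with equality only if $u=u^*$.
\end{proposition}

\begin{proof} We regard $u$ as a partition of $\mathbb R^3$. The cost is then given by \eqref{EC} with $\gamma$ replaced by the standard Gaussian density $g$ on $\mathbb R^3$.

\medskip\noindent\textit{Step 1: four segments.} For $t\in\mathbb R$ and $r>0$, put
\[p=(t+r,\,t+r,\,t),\qquad q=(t,\,t-r,\,t-r),\qquad m=(t+r,\,t,\,t-r).\]
Consider the following oriented segments. A square bracket means that a change of label at that endpoint counts as a change on the segment.
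\begin{center}
\begin{tabular}{c|c|c}
segment & direction $d$ & region swept as $(t,r)$ varies\\\hline
$S_1=[p,\rho^{-1}p)$ & $(0,-1,1)$ & $s_1\geq s_2,\ s_1>s_3$\\
$S_2=(\rho q,q]$ & $(1,-1,0)$ & $s_2\geq s_3,\ s_1>s_3$\\
$S_3=[p,m]$ & $(0,-1,-1)$ & $0\leq s_1-s_2\leq s_2-s_3,\ s_2>s_3$\\
$S_4=[q,m)$ & $(1,1,0)$ & $0\leq s_2-s_3<s_1-s_2$
\end{tabular}
\end{center}
Each family sweeps its region exactly once, and its parametrization has determinant $\pm1$, as required in (P4). On $S_1$ and $S_2$, call a change of label a \textit{violation} if it goes upward in the order $a<c<b$. On $S_3$ a violation is a change away from $b$, and on $S_4$ it is a change away from $a$.

We claim that for almost every $(t,r)$, some segment contains a violation. Let $u_p$ be the trace at $p$ from the side $s_2>s_1$, and let $u_q$ be the trace at $q$ from the side $s_3>s_2$.

Case 1: $u_p\neq b$. By the symmetry of $u$, the changes on $S_1$ lead from $u_p$ to $\rho^{-1}u_p$. So they lead from $a$ to $c$ or from $c$ to $b$, and one of them is a violation.

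Case 2: $u_q\neq a$. The changes on $S_2$ lead from $\rho u_q$ to $u_q$. Again they lead from $a$ to $c$ or from $c$ to $b$.

Case 3: $u_p=b$ and $u_q=a$. The changes on $S_3$ lead from $b$, and those on $S_4$ lead from $a$, to the same label, namely the trace at $m$ from the side $s_1+s_3>2s_2$. So one of these two segments contains a violation.

\medskip\noindent\textit{Step 2: weights.} Give the segments for $(t,r)$ the weight $w(t,r)=\min(g(p),g(q))$. We have
\[|p|^2=3t^2+4tr+2r^2,\qquad|q|^2=3t^2-4tr+2r^2,\qquad|m|^2=3t^2+2r^2.\]
By convexity of the norm, $w(t,r)\leq g$ at every point of the four segments.

For $t>0$ we have $w=g(p)$, and $p$ ranges over a wall of $u^*$ with area element $\sqrt2\,dt\,dr$. Since $\Psi=1/\sqrt2$ there, the integral of $w$ over $t>0$ is $C(u^*)/6$. Also $w(-t,r)=w(t,r)$, so $\iint w=C(u^*)/3$.

Now use the four families together with their images under $\rho$ and $\rho^2$, relabeling the violations accordingly. Let $V(t,r)$ be the total number of violations on the twelve segments. Step 1 gives $V\geq3$ almost everywhere, so
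\begin{equation}\label{Lower}
\iint w\,V\,dt\,dr\geq C(u^*).
\end{equation}

\medskip\noindent\textit{Step 3: the cost covers the violations.} By (P4), the left side of \eqref{Lower} is an integral over the interfaces of $u$. At a given point, each segment through the point contributes its weight times a \textit{charge}. The charge is $(\nu_{ij}\cdot d)_+$ if a change from $i$ to $j$ is a violation, $(\nu_{ji}\cdot d)_+$ if a change from $j$ to $i$ is, and $0$ otherwise. In the notation of \eqref{Psi}, the charges are:
\begin{center}
\begin{tabular}{c|ccccc}
 & $S_1$ & $S_2$ & $S_3$ & $S_4$ & $\rho S_1$\\\hline
$\Sigma_{ab}$ & $(A_2+A_3)_+$ & $(A_1+A_2)_+$ & $(A_3-A_2)_+$ & $(A_1-A_2)_+$ & $(A_3-A_1)_+$\\
$\Sigma_{bc}$ & $(A_1+A_2)_+$ & $(A_1-A_3)_+$ & $(A_2-A_1)_+$ & $0$ & $(A_2+A_3)_+$\\
$\Sigma_{ca}$ & $(A_3-A_1)_+$ & $(A_2+A_3)_+$ & $0$ & $(A_2-A_3)_+$ & $(A_1+A_2)_+$
\end{tabular}
\end{center}
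Apart from the null set $s_1=s_2=s_3$, every point can be moved by a power of $\rho$ into one of two regions. In $\{s_1\geq s_2\geq s_3\}$, the segments through a point are one $S_1$, one $S_2$, and exactly one of type $S_3$ or $S_4$. In $\{s_2>s_1>s_3\}$, they are one $\rho S_1$ and one $S_2$.

In each case and each row, the charges of the form $(A_k+A_l)_+$ are distinct terms of \eqref{Psi}. The remaining charges add up to at most $\osc A$, because there is at most one of them or they have the form $(A_k-A_l)_++(A_l-A_h)_+$. So the total charge is at most $\Psi_{ij}(\nu_{ij})$. Since each weight is at most $g$, we obtain
\begin{equation}\label{Upper}
\iint w\,V\,dt\,dr\leq C(u).
\end{equation}
Together with \eqref{Lower}, this proves that $C(u)\geq C(u^*)$.

\medskip\noindent\textit{Step 4: equality.} Suppose $C(u)=C(u^*)$, so that \eqref{Upper} is an equality. Then at almost every point of the interfaces, a segment whose weight is less than $g$ has charge zero, and the charges add up to $\Psi_{ij}$. By strict convexity, a weight equals $g$ only at the points $p$ with $t>0$, at the points $q$ with $t<0$, at the images of these under powers of $\rho$, and on a null set of endpoints with $t=0$. The points $p$ with $t>0$ lie in $\Gamma$, and the points $q$ with $t<0$ lie in $-\Gamma$. We draw two conclusions.

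First, for $t>0$ the weight is less than $g$ along all of $S_2$. So for almost every such $(t,r)$, the segment $S_2$ contains no violation, and $u_q=a$ by Case 2.

Second, $\Psi_{ij}=0$ almost everywhere on the interfaces in the region $K=\{x>0,\ z<0\}$, where $a$ is the Condorcet winner. In particular $\osc A=0$ there. Hence $\nu_{ab}$ is parallel to $(1,-1,1)$ and $\nu_{ca}$ is parallel to $(-1,1,1)$. Both are orthogonal to $(1,1,0)$, so by (P4) the indicator of $\{u=a\}$ is constant on almost every line in $K$ with direction $(1,1,0)$.

The region $K$ is a union of such lines, since $x$ and $z$ are constant along them. Each of them passes through a point $q$ with $t>0$, because $q$ has $x=t$ and $z=t-2r$. Thus $u=a$ almost everywhere on $K$. By symmetry, $u$ equals the Condorcet winner wherever there is one, and Proposition \ref{CondProp} gives $u=u^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}] Suppose $\sqrt n\,M_n(F)\to\ell<\infty$ along some sequence, and take $u$ from Lemma \ref{Limit}. Under hypothesis \ref{C1}, part \ref{L2} of the lemma shows that Proposition \ref{CondProp} applies to $u$. Under hypothesis \ref{C2}, part \ref{L3} shows that Proposition \ref{MarginProp} applies. Either way $C(u)\geq C(u^*)$. Part \ref{L1}, \eqref{EC}, and \eqref{Cstar} then give $\ell\geq\mu$.

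If $\ell=\mu$, then $C(u)=C(u^*)$ and hence $u=u^*$. By part \ref{L2}, the probability of electing a Minimax winner tends to $1$ along a subsequence. The same reasoning applies to every subsequence of the given sequence, so it tends to $1$ along the whole sequence.
\end{proof}

\section{Independence of axioms}\label{Indep}

Some hypotheses are needed in Theorem \ref{MainThm}, since degenerate methods are not manipulable at all.

\begin{proposition} Theorem \ref{MainThm} fails if Condorcet consistency is deleted from hypothesis \ref{C1}, or if any one of the three conditions is deleted from hypothesis \ref{C2}.
\end{proposition}

\begin{proof} Each of the following methods has $M_n=0$. The method that always returns $\{a\}$ is anonymous, margin-based, and asymptotically resolvable. The method that always returns $X$ is neutral and margin-based. The method that returns the first voter's favorite is neutral and asymptotically resolvable.
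\end{proof}

\noindent We do not know whether anonymity can be deleted from hypothesis \ref{C1}. The choice of measure also deserves comment.

\begin{remark} The Nitzan--Kelly index counts manipulable profiles rather than manipulations, and Theorem \ref{MainThm} makes no claim about it. In the proof of Fact \ref{Count}, two values of $D$ near each wall make the full profile manipulable, so this index is asymptotic to $18\mu/\sqrt n\approx0.574/\sqrt n$ for Minimax. \citet[Table 1]{KK} report a small-coalition constant of about $0.555$ for another Condorcet method, which suggests that Minimax is not optimal for that index.
\end{remark}

\section{Beyond Condorcet and margin-based methods}\label{Beyond}

The best-known methods outside our two classes are scoring rules and scoring runoffs. For $\lambda\in[0,1]$, give an alternative $1$, $\lambda$, or $0$ points for each first, second, or last place. The \textit{scoring rule} elects an alternative with most points. The \textit{scoring runoff} eliminates an alternative with fewest points and holds a majority vote between the other two. Plurality and Instant Runoff correspond to $\lambda=0$. Ties may be broken in any anonymous way.

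\begin{proposition} Every scoring rule has $\liminf\sqrt n\,M_n>1.47\mu$, and every scoring runoff has $\liminf\sqrt n\,M_n>1.25\mu$.
\end{proposition}

\begin{proof} By Lemma \ref{Limit}, it suffices to bound $E(u)$ for the polyhedral partition $u$ defined by the method. We measure areas in units of $1/\sqrt{2\pi}$, so that a hyperplane through the origin has Gaussian area $1$. In these units, the value $\mu$ corresponds to $E=6\theta/\pi<1.1755$. Let $G\in H$ be the vector of point differences between two alternatives. Then $|G|^2=4(1-\lambda+\lambda^2)\in[3,4]$.

For a scoring rule, $\Sigma_{ab}$ is half of the hyperplane $G^\perp$, where $G$ gives the points of $b$ minus those of $a$. The coordinates of $G$ on $L_{ba}$ are $1-\lambda,1,\lambda$, and those on $L_{ab}$ are their negatives. With $k=\max(\lambda,1-\lambda)$, formula \eqref{psi} gives $\psi_{ab}=2k/\sqrt{1-k+k^2}\geq2/\sqrt3$. Summing over the three interfaces, $E(u)\geq\sqrt3>1.47\cdot1.1755$.

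For a runoff, let $G$ give the points of $b$ minus those of $c$. Its coordinates on $abc,acb,cab$ are $\lambda,-\lambda,-1$, and those on $bac,bca,cba$ are $1,1-\lambda,\lambda-1$. Consider the part of $G^\perp$ where $a$ has most points and beats exactly one of $b$ and $c$. By symmetry, suppose $a$ beats $c$. Then this is an interface between $a$ and $b$ with $\nu_{ab}=G/|G|$. Keeping only the pair $(abc,cba)$ in the last sum of \eqref{psi}, we get
\[\psi_{ab}\geq\frac{2(1+\lambda)+2(2-\lambda)+2}{|G|}\geq4.\]
Let $W$ and $Y$ be the coefficient vectors of the sum and the difference of the two margins of $a$. Then $a$ beats exactly one opponent when $|Y\cdot\xi|>|W\cdot\xi|$. We have $|W|^2=16$, $|Y|^2=8$, and $|Y\cdot G|=4$, and $W$ is orthogonal to $Y$ and $G$. So on $G^\perp$, the variables $W\cdot\xi$ and $Y\cdot\xi$ are independent, with variances $16$ and $8-16/|G|^2\geq8/3$. The event therefore has probability at least $\frac2\pi\arctan(1/\sqrt6)$. By the symmetry $\xi\mapsto-\xi$, alternative $a$ has most points on half of it. Summing over the three pairs that can tie for last, $E(u)\geq\frac{12}\pi\arctan(1/\sqrt6)>1.48>1.25\cdot1.1755$.
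\end{proof}

It is natural to ask for one theorem that covers all of these cases.

\begin{question}\label{Q} Is Minimax asymptotically the least manipulable of \textit{all} anonymous, neutral, asymptotically resolvable methods on three alternatives?
\end{question}

\noindent We have not settled this. The proof of Proposition \ref{MarginProp} uses the fact that $\rho$ moves a nearly symmetric cycle only a short distance in the space of margins. This fails in the full space $H$. The corresponding problem for four or more alternatives is also left open. It could distinguish among Minimax, Kemeny, Ranked Pairs, Beat Path, and Split Cycle, which coincide for three alternatives apart from ties.

\section{Conclusion}\label{Concl}

For three alternatives and large electorates, Minimax admits the fewest profitable misreports among anonymous Condorcet methods and among neutral margin-based methods with rare ties. This is a statement about impartial culture and a single manipulator, and other models of strategic behavior may rank methods differently. Still, it gives a reason for choosing Minimax that does not rest on intuitions about spoilers or participation. The method that \citet{HP} reached by adding axioms to May's is also the one that, in these classes, comes closest to keeping the strategyproofness of majority voting.

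\appendix
\section{Passage to the Gaussian limit}

\begin{proof}[Proof of Lemma \ref{Limit}] Put $\epsilon=\sqrt{6/n}$, and let $e_\sigma$ be the standard basis of $\mathbb R^L$. Let $Q$ be the half-open parallelepiped spanned by the five vectors $e_\sigma-e_{abc}$ with $\sigma\neq abc$. For $k\in\mathbb Z^L$ with $\sum_\sigma k_\sigma=n$, the \textit{cell} of $k$ is $\epsilon(k-\frac n6\one)+\epsilon Q$. These cells tile $H$. By anonymity, we may write $f(k)$ when $k\geq0$. Define $u_n=f(k)$ on the cell of $k$, and put $u_n=a$ on the cells with a negative coordinate. Any fixed ball avoids the latter cells for large $n$.

By Stirling's formula, uniformly over the cells meeting a fixed ball, the probability of the count vector $k$ is $1+o(1)$ times the Gaussian measure of its cell. Also $k_\sigma/n=\frac16+o(1)$ on these cells. Replacing a ballot $\sigma$ by $\tau$ translates the cell by $\epsilon d$, where $d=e_\tau-e_\sigma$. For an open ball $B$, put
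\[m_n^{\sigma\tau}(B)=\frac1\epsilon\int_B\one[u_n(\xi+\epsilon d)\succ_\sigma u_n(\xi)]\,\gamma(\xi)\,d\xi.\]
Then $M_n(F)\geq(1-o(1))\frac\epsilon{36}\sum_{\sigma,\tau}m_n^{\sigma\tau}(B)$. Along the given sequence, it follows that
\begin{equation}\label{Bound}
\limsup_n\sum_{\sigma,\tau}m_n^{\sigma\tau}(B)\leq\frac{36\,\ell}{\sqrt6}\qquad\text{for every }B.
\end{equation}

\medskip\noindent\textit{Compactness.} Fix $\sigma\neq\tau$. Let $h:X\to\{0,1,2\}$ be increasing in the preference $\sigma$, and put $\Delta(\xi)=h(u_n(\xi+\epsilon d))-h(u_n(\xi))$. Then
\[\one[\Delta\neq0]\leq|\Delta|=2\Delta_+-\Delta\leq4\cdot\one[\Delta>0]-\Delta.\]
Integrate this against a smooth compactly supported $\chi\geq0$. The first term on the right contributes $O(\epsilon)$ by \eqref{Bound}. So does the second, since $\int\chi\Delta=\int(\chi(\xi-\epsilon d)-\chi(\xi))\,h(u_n(\xi))\,d\xi$. Thus for every ball $B$,
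\begin{equation}\label{Shift}
\mathrm{vol}\{\xi\in B:u_n(\xi+\epsilon d)\neq u_n(\xi)\}=O(\epsilon).
\end{equation}
Hence only $O(\epsilon^{-4})$ pairs of adjacent cells in $B$ have different labels. Each pair shares a face of area $O(\epsilon^4)$, so the perimeters of the $u_n$ are bounded on every ball. By (P2), a subsequence converges locally in measure to a partition $u$. Part \ref{L2} follows from this convergence, the Stirling estimate, and the tightness of $\xi(\bP)$.

\medskip\noindent\textit{The lower bound.} Fix $\sigma\neq\tau$ again. Let $h_1$ and $h_2$ be the indicators of the top alternative and the top two alternatives of $\sigma$. Take smooth $\eta_1,\eta_2\geq0$ with compact support in $B$ and $\eta_1+\eta_2\leq1$. For any labels $i,j$,
\[\one[j\succ_\sigma i]\geq\sum_{l=1,2}\eta_l\,(h_l(j)-h_l(i)).\]
Insert this in $m_n^{\sigma\tau}(B)$, move the difference quotient onto $\eta_l\gamma$, and pass to the limit. Using (P1), we get
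\begin{align*}
\liminf_n m_n^{\sigma\tau}(B)&\geq-\sum_l\int h_l(u)\,\partial_d(\eta_l\gamma)\\
&=\sum_{ij}\int_{\Sigma_{ij}}(\nu_{ij}\cdot d)\sum_l\eta_l\,(h_l(j)-h_l(i))\,\gamma\,d\Hm.
\end{align*}
The interfaces have finite measure in $B$. So by Lusin's theorem and smoothing, the resulting inequality extends to Borel functions $\eta_1,\eta_2$ on $B$ with the same constraints. For each ordered pair with $j\succ_\sigma i$, choose an $l$ with $h_l(j)>h_l(i)$, and put $\eta_l=1$ on the part of $\Sigma_{ij}$ where $\nu_{ij}\cdot d>0$. Put both functions equal to $0$ otherwise. This gives
\[\liminf_n m_n^{\sigma\tau}(B)\geq\sum_{(i,j):\,j\succ_\sigma i}\ \int_{\Sigma_{ij}\cap B}(\nu_{ij}\cdot d)_+\,\gamma\,d\Hm.\]
Now sum over $\sigma$ and $\tau$. On $\Sigma_{ij}$, with $\nu=\nu_{ij}$, the coefficient of $\gamma$ is
\[\sum_{\sigma\in L_{ji}}\sum_{\tau\in L}(\nu_\tau-\nu_\sigma)_++\sum_{\sigma\in L_{ij}}\sum_{\tau\in L}(\nu_\sigma-\nu_\tau)_+.\]
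This equals $\psi_{ij}(\nu)$, because the three pairwise distances among three real numbers add up to twice their oscillation. Letting $B$ increase to $H$ and using \eqref{Bound} proves part \ref{L1}.

\medskip\noindent\textit{Symmetries.} Suppose $F$ is margin-based. On each ball, for large $n$, the map $u_n$ is invariant under bounded translations by $\epsilon k$, where $k\in\mathbb Z^L\cap H$ has zero margins. Such vectors approximate every vector of $H$ with zero margins. So $u$ is invariant under all these translations and depends only on $s$.

Finally, suppose $F$ is also neutral and asymptotically resolvable, and let $\pi$ be a relabeling. If $\xi$ lies in the cell of $k$, then $\pi\xi$ lies in a cell within a bounded number of ballot changes of $\pi k$. By \eqref{Shift}, we have $u_n(\pi\xi)=f(\pi k)$ outside a set whose volume in each ball tends to zero. Moreover, $f(\pi k)=\pi f(k)$ whenever $F$ has a unique winner at $k$. By asymptotic resolvability and the Stirling estimate, the remaining cells also have vanishing volume in each ball. Hence $u(\pi\xi)=\pi u(\xi)$ almost everywhere, which proves part \ref{L3}.
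\end{proof}

\end{document}
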